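\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}

\newcommand{\Lw}{\mathbb{L}_{\omega_1,\omega}}
\newcommand{\Ii}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{Categoricity in universal classes without frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

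\begin{document}

\begin{abstract}
Mazari-Armida and Vasey proved a Morley-like theorem for universal $\Lw$-sentences from hypotheses on $\aleph_0$ and $\aleph_1$ alone, using the theory of good frames. We give a short direct proof which quotes only the first-order omitting types theorem and the weak diamond. It yields both parts of their theorem at once, in a stronger form:

\begin{theorem*}
Assume $2^{\aleph_0}<2^{\aleph_1}$. Let $\psi$ be a universal $\Lw$-sentence which is categorical in $\aleph_0$ or in $\aleph_1$. If $1\le\Ii(\psi,\aleph_1)<2^{\aleph_1}$, then $\psi$ has exactly one model in each uncountable cardinal.
\end{theorem*}
\end{abstract}

\maketitle

\section{Introduction}

Shelah's version of Morley's theorem for $\Lw$ \cite{sh87} makes assumptions on every $\aleph_n$. Mazari-Armida and Vasey \cite[3.3, 3.5]{mv} found that two cardinals are enough when the sentence is universal:

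\begin{fact}\label{mv-fact}
Assume $2^{\aleph_0}<2^{\aleph_1}$, and let $\psi$ be a universal $\Lw$-sentence.
\begin{enumerate}
\item Suppose that $\psi$ is categorical in $\aleph_0$ and $1\le\Ii(\psi,\aleph_1)<2^{\aleph_1}$. Then $\psi$ has arbitrarily large models, and if it is categorical in one uncountable cardinal, it is categorical in all of them.
\item Suppose that $\psi$ is categorical in $\aleph_1$. Then it is categorical in every uncountable cardinal.
\end{enumerate}
\end{fact}

They prove (1) for any universal class in a countable vocabulary. Their argument rests on a large part of the theory of abstract elementary classes. It passes to a complete sentence, obtains amalgamation and stability from theorems of Shelah and Keisler, and builds a good $\aleph_0$-frame \cite{shvas}. It then extends the frame to all cardinals \cite{bova,vasey-univ} and applies a categoricity transfer proved by orthogonality calculus \cite{vasey-primes}.

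The purpose of this paper is to prove Fact \ref{mv-fact} without any of these results. We use no Galois types, amalgamation, tameness or forking. We show:

\medskip
\textbf{Theorem \ref{main}.}
\textit{Assume $2^{\aleph_0}<2^{\aleph_1}$. Let $K$ be a universal class in a countable vocabulary with $1\le\Ii(K,\aleph_1)<2^{\aleph_1}$. Suppose that one of the following holds:
\begin{enumerate}
\item $K$ is categorical in $\aleph_0$.
\item $K$ is categorical in $\aleph_1$ and is axiomatized by an $\Lw$-sentence.
\end{enumerate}
Then $K$ has exactly one model in each uncountable cardinal.}
\medskip

This implies Fact \ref{mv-fact}. It also shows that in Fact \ref{mv-fact}(1) there is no need to assume categoricity in some uncountable cardinal, which we have not seen stated before.

Two related results should be mentioned. Vasey \cite{vasey-succ} has a transfer theorem in ZFC, from the different assumption of categoricity on an end segment of the cardinals below $\beth_\omega$. Closest to our method are Hyttinen and Kangas \cite{hk}. Following Baldwin and Lachlan \cite{bl}, they generate the models of a universal class by independent realizations of a minimal type. They assume arbitrarily large models and, for a countable vocabulary, categoricity in a regular cardinal above $\aleph_1$. Neither assumption is available here.

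The proof has three steps. First, the argument behind Lindstr\"om's test for model completeness \cite{lind} shows that inclusions between uncountable models are $\Lw$-elementary. This much is known from \cite[IV.1.12]{shbook} and is used in \cite{mv}. The observation which drives our proof is the following consequence: \emph{every uncountable definable set, together with its parameters, generates the whole model}. In particular, ``there are uncountably many'' can be expressed in $\Lw$.

Second, suppose that some uncountable definable set cannot be split into two uncountable definable sets. We run through its elements and keep those which are generic over the ones already kept. The result is an indiscernible sequence which generates the model and whose order type is the cardinality of the model. This gives existence and uniqueness in every uncountable cardinal. Since the order type is under control, we never need symmetry or exchange.

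Third, if there is no such set, we build a binary tree of countable models. At each node, one successor realizes a type and the other omits it forever. This produces $2^{\aleph_1}$ models of size $\aleph_1$. The techniques in this step are not new. Strong omission and the proof of Lemma \ref{extension} come from Keisler \cite{kei}. The division into a counting case and a weak diamond case comes from Shelah's amalgamation theorem \cite[I.3.8]{shbook}. These two arguments are normally applied one after the other to obtain $\aleph_0$-stability. We merge them into one construction, which needs no complete sentence, and give it in full.

\section{Preliminaries}

We fix a countable vocabulary $\tau$. Formulas of $\Lw$ are built from atomic ones by negation, countable conjunction and $\exists$, and have finitely many free variables. A \emph{fragment} is a set of such formulas which contains the atomic formulas and is closed under subformulas, substitution of terms, finite Boolean combinations and $\exists$.

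Boldface letters denote finite tuples. We write $\seq{X}$ for the substructure generated by $X$, and $\phi(M,\ba)$ for the set of solutions of $\phi(x,\ba)$ in $M$. The members of a class $K$ of cardinality $\lambda$ form the class $K_\lambda$, and $\Ii(K,\lambda)$ is their number up to isomorphism. \emph{Categorical in $\lambda$} means $\Ii(K,\lambda)=1$.

\begin{defin}
A class of $\tau$-structures is \emph{universal} if it is closed under isomorphisms, substructures and unions of chains.
\end{defin}

Closure under unions of chains implies closure under directed unions. So a structure belongs to a universal class as soon as its finitely generated substructures do. The models of a universal sentence $\forall\bx\,\phi(\bx)$, with $\phi\in\Lw$ quantifier-free, form a universal class.

We quote two results. The first is the omitting types theorem \cite[2.2.15]{ck}.

\begin{fact}\label{ott}
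Let $U$ be a consistent countable first-order theory. For $n<\omega$, let $\Sigma_n(\bw_n)$ be a set of formulas, where $\bw_n$ may be empty. Suppose that whenever $\sigma(\bw_n)$ is consistent with $U$, so is $\sigma\land\neg\chi$ for some $\chi\in\Sigma_n$. Then $U$ has a countable model omitting every $\Sigma_n$.
\end{fact}

The second is the weak diamond of Devlin and Shelah \cite{ds}, in the following standard form.

\begin{fact}\label{wd}
Assume $2^{\aleph_0}<2^{\aleph_1}$. There are pairwise disjoint sets $E_i\subseteq\omega_1$, for $i<\omega_1$, such that for every
\[
F:\bigcup_{\delta<\omega_1}\left({}^{\delta}2\times{}^{\delta}2\times{}^{\delta}\delta\right)\to 2
\]
there is $g:\omega_1\to2$ with the following property. For all $i<\omega_1$, all $\eta,\nu\in{}^{\omega_1}2$ and all $h:\omega_1\to\omega_1$, stationarily many $\delta\in E_i$ satisfy $h[\delta]\subseteq\delta$ and
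\[
F(\eta\rest\delta,\nu\rest\delta,h\rest\delta)=g(\delta).
\]
\end{fact}

Indeed, by \cite{ds} the sets on which the weak diamond fails form a proper normal ideal, and an Ulam matrix gives $\aleph_1$ disjoint sets outside this ideal. On a club, a triple $(\eta,\nu,h)$ is coded by a single function into $2$. The guessing functions for the different $E_i$ are glued together to form $g$.

\section{Main results}

Until Theorem \ref{main}, we work under the following hypothesis. Cardinal arithmetic is used only in Lemma \ref{many}.

\begin{hypothesis}\label{hyp}
The models of $\psi\in\Lw$ form a universal class $K$, which is categorical in a cardinal $\kappa\in\{\aleph_0,\aleph_1\}$. We fix $N\in K_{\aleph_1}$.
\end{hypothesis}

We begin with Lindstr\"om's argument.

\begin{lemma}\label{lindstrom}
Let $M\subseteq M'$ be members of $K$ with $\|M\|\ge\kappa$.
\begin{enumerate}
\item $M\preceq_{\Lw}M'$.
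\item If $\phi(x,\by)\in\Lw$, $\ba\in M$ and $\phi(M',\ba)\not\subseteq M$, then $|\phi(M,\ba)|\ge\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a formula \emph{absolute} if every inclusion between members of $K$ of size at least $\kappa$ preserves its truth value. Atomic formulas are absolute, and negations and conjunctions of absolute formulas are absolute. If $\phi$ is absolute and satisfies (2) for all $M\subseteq M'$, then $\exists x\,\phi$ is absolute. By induction on formulas, it therefore suffices to prove (2) for absolute $\phi$.

Build an increasing continuous chain $\seq{M_i:i<\kappa}$ in $K_\kappa$ and tuples $\ba_i\in M_i$. By bookkeeping, arrange that each tuple of the length of $\by$ from the union $M^*$ equals $\ba_i$ for $\kappa$ many $i$. If some extension of $M_i$ in $K_\kappa$ has a solution of $\phi(x,\ba_i)$ outside $M_i$, let $M_{i+1}$ be such an extension. Otherwise let $M_{i+1}=M_i$.

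Suppose that $\ba\in M^*$ and that $\phi(x,\ba)$ gains a solution in an extension of $M^*$ in $K_\kappa$. Then a solution was added at each stage $i$ with $\ba_i=\ba$. By absoluteness, $|\phi(M^*,\ba)|=\kappa$. By categoricity, every member of $K_\kappa$ shares this property of $M^*$.

Now let $b\in\phi(M',\ba)\setminus M$, and choose $M_0\subseteq M$ of size $\kappa$ containing $\ba$. The extension $\seq{M_0\cup\{b\}}$ shows that $|\phi(M_0,\ba)|=\kappa$. By absoluteness, $\phi(M_0,\ba)\subseteq\phi(M,\ba)$.
\end{proof}

Every uncountable member of $K$ contains a copy of the model of size $\kappa$. Hence all of them satisfy the same $\Lw$-sentences.

For $\phi(x,\by)\in\Lw$, let $Qx\,\phi$ be the $\Lw$-formula saying that $\by$ and the solutions of $\phi(x,\by)$ generate the model:
\[
\forall z\bigvee_{n<\omega}\ \bigvee_{t\text{ a term}}\exists x_1\dots\exists x_n\Big(z=t(\by,x_1,\dots,x_n)\land\bigwedge_{1\le j\le n}\phi(x_j,\by)\Big).
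\]

\begin{cor}\label{generate}
Let $M\in K$ be uncountable, let $\ba\in M$, and let $D=\phi(M,\ba)$.
\begin{enumerate}
\item $D$ is uncountable if and only if $|D|\ge\kappa$, if and only if $M\models Qx\,\phi(x,\ba)$.
\item If $D$ is countable, then every uncountable substructure of $M$ containing $\ba$ contains $D$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose $|D|\ge\kappa$, and let $M_0=\seq{\ba\cup D}$. By Lemma \ref{lindstrom}(1), $M_0\preceq_{\Lw}M$. So $\phi(M_0,\ba)=D$, hence $M_0\models Qx\,\phi(x,\ba)$, and hence $M\models Qx\,\phi(x,\ba)$. The other implications in (1) hold because $\tau$ is countable and $\kappa\le\aleph_1$. Part (2) follows from (1) and Lemma \ref{lindstrom}(2).
\end{proof}

Fix a countable fragment $\F$ which contains $\psi$ and is closed under $\phi\mapsto Qx\,\phi$. From now on, \emph{definable} means definable by a formula of $\F$ with parameters.

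\begin{defin}
Let $M\in K$, $\mu(x,\by)\in\F$ and $\ba\in M$. We call $\mu(x,\ba)$ \emph{minimal} in $M$ if $\mu(M,\ba)$ is uncountable and is not the union of two disjoint uncountable definable sets.
\end{defin}

One minimal formula determines all the uncountable models.

\begin{lemma}\label{structure}
If $N$ has a minimal formula, then $K$ has exactly one model in each uncountable cardinal.
\end{lemma}

\begin{proof}
Let $\mu(x,\ba^*)$ be minimal in $N$, and let $r(\by)$ be the $\F$-type of $\ba^*$. Let $M\in K$ have uncountable cardinality $\lambda$. Since $N\models\exists\by\bigwedge r$, some $\ba\in M$ realizes $r$. In uncountable models, minimality is expressed by the $\F$-formulas $Qx\,\mu$ and
\[
\neg\exists\bz\,\big(Qx(\mu\land\chi)\land Qx(\mu\land\neg\chi)\big),\qquad\chi(x,\bz)\in\F.
\]
So $\mu(x,\ba)$ is minimal in $M$.

Go through an enumeration of $D=\mu(M,\ba)$ of length $\lambda$. Keep an element if it lies in no countable set definable over $\ba$ and the elements kept earlier. Let $I$ be the resulting sequence. Its elements are distinct, and its order type is at most $\lambda$.

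Every element of $D$, kept or not, lies in a countable set definable over $\ba\cup I$. Since $\F$ is countable and $D$ is not, $I$ is uncountable. Corollary \ref{generate}(2) now gives $D\subseteq\seq{\ba\cup I}$, and Corollary \ref{generate}(1) gives
\[
M=\seq{\ba\cup D}=\seq{\ba\cup I}.
\]
Thus $|I|=\lambda$, so $I$ has order type exactly $\lambda$. Write $I=\seq{b_i:i<\lambda}$.

For $\theta\in\F$ and $i_1<\dots<i_n$, we claim that
\[
M\models\theta(\ba,b_{i_1},\dots,b_{i_n})\iff M\models Qx\,\big(\mu(x,\ba)\land\theta(\ba,b_{i_1},\dots,b_{i_{n-1}},x)\big).
\]
The forward implication holds because $b_{i_n}$ was kept. The converse follows from minimality and the forward implication for $\neg\theta$. By induction on $n$, the $\F$-type $r_n$ of $(\ba,b_{i_1},\dots,b_{i_n})$ depends only on $r$ and $n$, and not on $M$ or the indices.

If $M'\in K_\lambda$ has corresponding generators $\ba'$ and $\seq{b_i':i<\lambda}$, then $\ba\mapsto\ba'$, $b_i\mapsto b_i'$ preserves quantifier-free types. So it extends to an isomorphism $M\cong M'$. This proves uniqueness.

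For existence, let $\lambda$ be any uncountable cardinal. By compactness, there is a $\tau$-structure generated by a tuple $\ba$ and distinct elements $b_i$, $i<\lambda$, in which $(\ba,b_{i_1},\dots,b_{i_n})$ satisfies the atomic and negated atomic formulas of $r_n$ whenever $i_1<\dots<i_n$. Indeed, any finitely many of these requirements can be met in $N$. Each finitely generated substructure of this structure embeds into $N$, so it belongs to $K_\lambda$.
\end{proof}

It remains to find a minimal formula. \emph{Up to the end of the proof of Lemma \ref{many}, assume that $N$ has none.} We will construct many models.

Expand $N$ to $N^+$ by adding, for each $\phi\in\F$, a relation symbol $R_\phi$ interpreted as $\phi$. Let $T$ be the first-order theory of $N^+$. In what follows, formulas, types and $\preceq$ are first-order in the expanded vocabulary, and a \emph{type over $B$} is a complete $1$-type over $B$.

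Each formula $\theta$ is equivalent in $N^+$ to some $\phi\in\F$. We write $Qx\,\theta$ for $R_{Qx\,\phi}$. In $N^+$ it says that $\theta$ has uncountably many solutions $x$. A \emph{prefix} is a finite string $S$ of quantifiers $\exists y$ or $Qy$ on distinct variables. The following hold in $N^+$:
\begin{itemize}
\item Prefixes are monotone and distribute over countable disjunctions.
\item $S(\sigma\land\theta)\leftrightarrow\sigma\land S\theta$, if no variable of $S$ is free in $\sigma$.
\item $Qx\,(x=x)$, and $Qx\,\theta\to\exists x\,\theta$.
\end{itemize}
The finitary instances of these laws belong to $T$, so they hold in all its models.

Let $\Gamma^*$ be the countable family consisting of the following sets of formulas:
\begin{enumerate}
\item[(a)] for each conjunction $\bigwedge\Phi\in\F$, the set $\{\neg R_{\bigwedge\Phi}\}\cup\{R_\phi:\phi\in\Phi\}$;
\item[(b)] for each formula $\sigma(x,\bv)$, the set
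\[
\{Qx\,\sigma\}\cup\big\{\neg\exists\bz\,\big(Qx(\sigma\land\chi)\land Qx(\sigma\land\neg\chi)\big):\chi(x,\bz)\text{ a formula}\big\}.
\]
\end{enumerate}
The structure $N^+$ omits all of them. For (b), this is because $N$ has no minimal formula.

In a model of $T$ omitting the sets (a), each $R_\phi$ is interpreted as $\phi$, by induction on $\phi$. So the $\tau$-reduct of such a model belongs to $K$, and any $\tau$-isomorphism between two such models preserves the expanded vocabulary. It will therefore be enough to count models of $T$ omitting the members of $\Gamma^*$.

\begin{defin}\
\begin{enumerate}
\item Let $A\models T$, and let $p(\bv)$ be a set of formulas over $A$. We say that $A$ \emph{strongly omits} $p$ if, for every sentence $S\theta$ over $A$ which is true in $A$ and whose prefix $S$ binds $\bv$, there is $\chi\in p$ with $A\models S(\theta\land\neg\chi)$.
\item A \emph{condition} is a pair $s=(A_s,\Gamma_s)$, where $A_s$ is a countable model of $T$ and $\Gamma_s\supseteq\Gamma^*$ is a countable family of sets strongly omitted by $A_s$.
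\item A condition $t$ \emph{extends} $s$ if $A_s\preceq A_t$ and $\Gamma_s\subseteq\Gamma_t$. The extension is \emph{proper} if $A_s\ne A_t$.
\end{enumerate}
\end{defin}

Applying (1) to the sentences $\exists\bv\,(\bv=\ba)$ shows that a strongly omitted set is omitted. The union of a countable chain of conditions is a condition, since each sentence mentions only finitely many parameters.

Conditions exist: $(A,\Gamma^*)$ is one for any countable $A\preceq N^+$. Indeed, if $p\in\Gamma^*$, then $\theta$ is equivalent in $N^+$ to $\bigvee_{\chi\in p}(\theta\land\neg\chi)$, and $S$ distributes over this disjunction.

\begin{lemma}\label{extension}
For every condition $s$, uncountably many types over $A_s$ are realized in extensions of $s$. In particular, $s$ has a proper extension.
\end{lemma}

\begin{proof}
Write $A=A_s$, and let $P$ be a countable set of types over $A$. We find an extension of $s$ realizing a type outside $P$. Let $c$ be a new constant. Let $U$ consist of the elementary diagram of $A$ and the sentences $\neg\rho(c)$, for all $\rho(x)$ over $A$ with $A\models\neg Qx\,\rho$. For every formula $\sigma(x,\bw)$ over $A$,
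\begin{equation}\label{consistent}
\sigma(c,\bw)\text{ is consistent with }U\iff A\models Qx\,\exists\bw\,\sigma.
\end{equation}
The forward implication holds by the definition of $U$. Conversely, suppose that $A\models Qx\,\exists\bw\,\sigma$, and take finitely many formulas $\rho_j$ with $A\models\neg Qx\,\rho_j$. By distributivity, $A\models Qx\,(\exists\bw\,\sigma\land\bigwedge_j\neg\rho_j)$, so a suitable value for $c$ exists in $A$. Compactness gives \eqref{consistent}. In particular, $U$ is consistent.

We check the hypothesis of Fact \ref{ott} for two countable families of sets.

The first family consists of the sets of sentences $q(c)$, for $q\in P$. Let $\sigma(c)$ be consistent with $U$. Since $A$ omits the sets (b), \eqref{consistent} gives a formula $\chi$ over $A$ such that $\sigma(c)\land\chi(c)$ and $\sigma(c)\land\neg\chi(c)$ are both consistent with $U$. One of $\chi$ and $\neg\chi$ belongs to $q$, as required.

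The second family consists of the sets
\[
\Sigma(\bw)=\{S\theta\}\cup\{\neg S(\theta\land\neg\chi):\chi\in p\},
\]
where $p(\bv)\in\Gamma_s$, the prefix $S$ binds $\bv$, and $S\theta$ is a formula over $A$ with free variables $\bw$. We may assume that $x$ and $\bw$ do not occur in $S$. Let $\sigma(c,\bw)$ be consistent with $U$. If $\sigma\land\neg S\theta$ is consistent with $U$, we are done. Otherwise $\sigma\land S\theta$ is, so \eqref{consistent} gives $A\models Qx\,\exists\bw\,S(\sigma\land\theta)$. Since $A$ strongly omits $p$, there is $\chi\in p$ with
\[
A\models Qx\,\exists\bw\,S(\sigma\land\theta\land\neg\chi).
\]
By \eqref{consistent} again, $\sigma\land S(\theta\land\neg\chi)$ is consistent with $U$, as required.

Let $A'\succeq A$ be a countable model of $U$ omitting both families. Omitting the second means that $(A',\Gamma_s)$ is a condition. Omitting the first means that the type of $c$ over $A$ is not in $P$.
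\end{proof}

\begin{lemma}\label{branching}
Let $s$ be a condition and $B\subseteq A_s$. Suppose that uncountably many types over $B$ are realized in extensions of $s$. Then there are a type $p$ over $B$ and proper extensions $s_0,s_1$ of $s$ such that $p\in\Gamma_{s_0}$ and $p$ is realized in $A_{s_1}$.
\end{lemma}

\begin{proof}
A sentence $S\theta$ true in $A_s$ witnesses the failure of strong omission for at most one type over $B$. Indeed, two distinct types disagree on some $\chi$, and one of $S(\theta\land\chi)$ and $S(\theta\land\neg\chi)$ holds in $A_s$. So $A_s$ strongly omits all but countably many types over $B$. Choose a strongly omitted $p$ which is realized in an extension $t$ of $s$. By Lemma \ref{extension}, we can take $s_0$ to be a proper extension of $(A_s,\Gamma_s\cup\{p\})$ and $s_1$ to be a proper extension of $t$.
\end{proof}

\begin{lemma}\label{many}
Assume $2^{\aleph_0}<2^{\aleph_1}$. If $N$ has no minimal formula, then $\Ii(K,\aleph_1)=2^{\aleph_1}$.
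\end{lemma}

\begin{proof}
We build conditions $s_\eta=(A_\eta,\Gamma_\eta)$ and types $p_\eta$, for $\eta\in{}^{<\omega_1}2$. At limit levels we take unions. At successor levels we use Lemma \ref{branching}, so that $s_{\eta^\frown0}$ and $s_{\eta^\frown1}$ properly extend $s_\eta$, the type $p_\eta$ belongs to $\Gamma_{\eta^\frown0}$, and $p_\eta$ is realized in $A_{\eta^\frown1}$.

For a branch $\eta\in{}^{\omega_1}2$, let $M_\eta=\bigcup_{\alpha<\omega_1}A_{\eta\rest\alpha}$. This is a model of $T$ of size $\aleph_1$. It omits every member of every $\Gamma_{\eta\rest\alpha}$, and in particular every member of $\Gamma^*$. Hence
\begin{equation}\label{read}
M_\eta\text{ realizes }p_{\eta\rest\alpha}\iff\eta(\alpha)=1.
\end{equation}
It suffices to arrange that $2^{\aleph_1}$ of the $M_\eta$ are pairwise nonisomorphic. Call a condition $s$ \emph{closed over} $B\subseteq A_s$ if every type over $B$ realized in an extension of $s$ is already realized in $A_s$.

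\medskip
\underline{Case 1}: There are $s$ and $B\subseteq A_s$ such that no extension of $s$ is closed over $B$.

Above any extension $t$ of $s$, we can build a chain of conditions of length $\omega_1$ which realizes a new type over $B$ at each successor step. So Lemma \ref{branching} applies to $t$ and $B$. We may therefore build the tree with root $s$ and with every $p_\eta$ a type over $B$.

By \eqref{read}, distinct branches give models which are not isomorphic over $B$. There are at most $\aleph_1^{\aleph_0}=2^{\aleph_0}$ maps from $B$ into a given model of size $\aleph_1$. So each isomorphism class contains $M_\eta$ for at most $2^{\aleph_0}$ branches $\eta$. Since $2^{\aleph_0}<2^{\aleph_1}$, there are $2^{\aleph_1}$ classes.

\medskip
\underline{Case 2}: Every condition $s$ has an extension closed over any given $B\subseteq A_s$.

Start from any root. By Lemma \ref{extension}, we can apply Lemma \ref{branching} at each node $\eta$ with $B=A_\eta$. Extending $s_{\eta^\frown0}$ further, we make it closed over $A_\eta$. Renaming new elements as we go, we make the universe of each $A_\eta$ a countable ordinal. For each branch $\eta$, the model $M_\eta$ then has universe $\omega_1$, and $A_{\eta\rest\delta}$ has universe $\delta$ for club many $\delta$.

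For $\eta,\nu\in{}^\delta2$ and $h\in{}^\delta\delta$, let $F(\eta,\nu,h)=1$ if $h$ is an isomorphism from $A_\eta$ onto $A_\nu$ and $A_{\nu^\frown0}$ omits $h(p_\eta)$. Otherwise let $F(\eta,\nu,h)=0$. Let $\seq{E_i:i<\omega_1}$ and $g$ be given by Fact \ref{wd}. For $X\subseteq\omega_1$, let $\eta_X$ be the branch which agrees with $g$ on $\bigcup_{i\in X}E_i$ and is $0$ elsewhere.

We claim that distinct sets $X,Y$ give nonisomorphic models. Say $i\in X\setminus Y$, write $\eta=\eta_X$ and $\nu=\eta_Y$, and suppose that $h:M_\eta\cong M_\nu$. For club many $\delta$, the map $h\rest\delta$ is an isomorphism from $A_{\eta\rest\delta}$ onto $A_{\nu\rest\delta}$. Choose such a $\delta\in E_i$ with $F(\eta\rest\delta,\nu\rest\delta,h\rest\delta)=g(\delta)$. Then $\eta(\delta)=g(\delta)$ and $\nu(\delta)=0$, so $s_{\nu\rest(\delta+1)}$ is closed over $A_{\nu\rest\delta}$. Writing $p=p_{\eta\rest\delta}$, we obtain
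\begin{align*}
\eta(\delta)=1&\iff A_{\nu\rest(\delta+1)}\text{ omits }h(p)&&\text{by the definition of }F,\\
&\iff M_\nu\text{ omits }h(p)&&\text{by closedness},\\
&\iff M_\eta\text{ omits }p&&\text{since $h$ is an isomorphism}.
\end{align*}
This contradicts \eqref{read}.
\end{proof}

The main theorem follows.

\begin{theorem}\label{main}
Assume $2^{\aleph_0}<2^{\aleph_1}$. Let $K$ be a universal class in a countable vocabulary with $1\le\Ii(K,\aleph_1)<2^{\aleph_1}$. Suppose that one of the following holds:
\begin{enumerate}
\item $K$ is categorical in $\aleph_0$.
\item $K$ is categorical in $\aleph_1$ and is axiomatized by an $\Lw$-sentence.
\end{enumerate}
Then $K$ has exactly one model in each uncountable cardinal.
\end{theorem}

\begin{proof}
In case (1), let $M_0\in K_{\aleph_0}$. Consider the structures in which every finite tuple has the quantifier-free type of a tuple from $M_0$. They form a universal class axiomatized by an $\Lw$-sentence. This class is contained in $K$, and by categoricity it contains every infinite member of $K$. So we may replace $K$ by it.

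Thus Hypothesis \ref{hyp} holds in both cases. By Lemma \ref{many}, $N$ has a minimal formula. Now apply Lemma \ref{structure}.
\end{proof}

\section{Open questions and generalizations}

The axiomatizability assumption in Theorem \ref{main}(2) cannot be dropped. The following example is presumably folklore.

\begin{example}
Equip $\omega_1$ with countably many unary predicates which separate its points, and with unary functions $f_n$ such that $\{f_n(\alpha):n<\omega\}=\alpha+1$ for each $\alpha$. Let $K$ be the class of structures which embed into this one. Such embeddings are unique, so $K$ is closed under unions of chains and is universal. Every substructure of $\omega_1$ is an initial segment. Hence $K$ is categorical in $\aleph_1$ and has no larger model.
\end{example}

It is asked in \cite[4.2]{mv} whether an $\aleph_0$-categorical universal class with an uncountable model is $\aleph_1$-categorical. For countable vocabularies and under $2^{\aleph_0}<2^{\aleph_1}$, Theorem \ref{main} shows that a counterexample must have $2^{\aleph_1}$ models of size $\aleph_1$. It is also asked in \cite[4.3]{mv} whether the cardinal arithmetic can be removed. Lemma \ref{structure} is a theorem of ZFC, so both problems would be settled, for countable vocabularies, by a positive answer to the following.

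\begin{question}
Under Hypothesis \ref{hyp}, can one prove in ZFC that $N$ has a minimal formula?
\end{question}

Finally, \cite[4.4]{mv} extends Fact \ref{mv-fact} to certain tame abstract elementary classes with primes. We do not reprove that extension. Corollary \ref{generate} and Lemma \ref{structure} use that arbitrary subsets generate models by terms, and we do not know whether a similarly short argument works with primes in place of generated substructures.

\end{document}
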